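\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\rgot}{\mathfrak{r}}
\newcommand{\sgot}{\mathfrak{s}}
\newcommand{\Rgot}{\mathfrak{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\clif}{\mathbf{c}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\QS}{\mathcal{Q}^{\mathrm{spin}}}
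\newcommand{\spinc}{\ensuremath{\mathrm{spin}^{c}}}
\newcommand{\Spinc}{\ensuremath{\mathrm{Spin}^{c}}}
\newcommand{\red}{/\!\!/}
\newcommand{\indice}{\mathrm{Index}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Kirillov's orbit method for the discrete series:\\
a proof by torus localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a discrete series representation of a real semi-simple Lie group
$G'$ has an admissible restriction to a semi-simple subgroup $G$. Paradan proved
that its multiplicities are \spinc{} indices of reduced spaces of the associated
coadjoint orbit. We give a short proof, in which both numbers are read off from a
single index for a compact Cartan subgroup of $G$. No ``quantization commutes with
reduction'' theorem is used.
\end{abstract}

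{\small\tableofcontents}

\section{Introduction}

The branching problem for a pair of Lie groups $G\subset G'$ is to decompose under
$G$ the irreducible unitary representations of $G'$. Here $G'$ is a connected real
semi-simple group with finite center, $G$ is a closed subgroup of the same kind, and
the representation belongs to the discrete series. For admissible restrictions,
Paradan \cite{P-orbit} solved the problem in the form predicted by Kirillov's orbit
method. Our aim is a simpler proof of his theorem.

Harish-Chandra's classification indexes the discrete series of $G$ by the set
$\widehat{G}_d$ of its regular admissible elliptic coadjoint orbits. We write
$\Ocal\mapsto\pi^G_\Ocal$ for this correspondence, and likewise for $G'$. If
$\Ocal'\in\widehat{G}'_d$, the projection $\Phi:\Ocal'\to\ggot^*$ is a moment map,
and the orbit method suggests that the multiplicity of $\pi^G_\Ocal$ in
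$\pi^{G'}_{\Ocal'}$ is governed by the reduced space
\begin{equation}
\Ocal'\red\Ocal=\Phi^{-1}(\Ocal)/G .
\end{equation}
Before \cite{P-orbit}, this was known in three situations.

1. Both groups are compact. One can then apply the ``quantization commutes with
reduction'' theorem, or $[Q,R]=0$ theorem \cite{GS82,Meinrenken,MS}, in its
\spinc{} form \cite{P-ENS,P-JSG}.

2. The subgroup is compact. Paradan \cite{P-ENS} treated maximal compact subgroups,
and Duflo and Vergne \cite{DVergne} all those for which $\Phi$ is proper. For
tempered representations see Hochs, Song and Yu \cite{HSY}.

3. The discrete series is holomorphic, with a hypothesis on $G$ \cite{P-JEMS}.

\medskip

Following Kobayashi \cite{K94}, a representation is called $G$-admissible if it is
a Hilbert sum of irreducible representations of $G$ with finite multiplicities.
Duflo and Vargas \cite{DVargas} found that $\pi^{G'}_{\Ocal'}$ has this property
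exactly when $\Phi$ is proper. The reduced spaces are then compact. After a small
generic shift of $\Ocal$ they become \spinc{} orbifolds, and
$\QS(\Ocal'\red\Ocal)$ denotes the index of the Dirac operator. The precise
definition is recalled in Section \ref{sec:reduced}.

\begin{theo}[Paradan]\label{theo:main}
Let $\Ocal'\in\widehat{G}'_d$, and assume that $\pi^{G'}_{\Ocal'}$ is
$G$-admissible. Then the integers $\QS(\Ocal'\red\Ocal)$ are independent of the
small shift, and there is a Hilbert sum decomposition
$$
\pi^{G'}_{\Ocal'}\vert_G=\sum_{\Ocal\in\widehat{G}_d}
\QS(\Ocal'\red\Ocal)\,\pi^G_\Ocal .
$$
\end{theo}

The proof in \cite{P-orbit} relies on three substantial theorems about formal
geometric quantization. These are the geometric form of Blattner's formula
\cite{P-ENS}, the $[Q,R]=0$ theorem of Hochs and Song for proper moment maps
\cite{Hochs-Song}, and functoriality under restriction \cite{P-III}, which is proved
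with De Concini--Procesi compactifications. For compact $G$, the alternative proof
of \cite{DVergne} combines the character formulas of Rossmann and Bouaziz with the
Dahmen--Micchelli deconvolution of box splines.

We use none of these results. Our tools are Blattner's formula and Atiyah's rules
for transversally elliptic symbols \cite{Atiyah}, applied only to tori. The
properness of $\Phi$, without which the statement has no meaning, is deduced as in
\cite{P-orbit} from theorems of Kobayashi and of Barbasch and Vogan.

Let $T\subset G$ and $T'\subset G'$ be compact Cartan subgroups, and let
$K'\supset T'$ be a maximal compact subgroup of $G'$. We push the Dirac symbol of
$\Ocal'$ by the Kirwan vector field of $T$, and twist it by the Koszul complex of
the $\ggot/\tgot$-component of $\Phi$. The index $I$ of this symbol is computed in
two ways.
\begin{itemize}
\item Localization at the zeros of the vector field shows that one coefficient of
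$I$ is $\QS(\Ocal'\red\Ocal)$. The unwanted terms vanish simply because $\ggot$ is
a $T$-submodule of $\ggot'$ (Theorem \ref{theo:A}).
\item Taking the product with the de Rham operator of $K'/T'$ multiplies $I$ by
the order of the Weyl group. The manifold
$K'/T'\times\Ocal'\simeq K'\times_{T'}\Ocal'$ carries a second torus action. A
linear homotopy leads to the Kirwan vector field of that action, whose zeros give
the terms of Blattner's formula (Theorem \ref{theo:B}).
\end{itemize}

Several ideas are borrowed. The deformation by the Kirwan vector field is due to
Witten \cite{Witten}, and in $K$-theory to Vergne \cite{Vergne} and Paradan
\cite{P-RR}. Proposition \ref{prop:loc} is an easy case of the abelian localization
formula of \cite{P-RR,PV}, and the weight estimate drawn from it is a torus version
of one in \cite{P-ENS}. The Euler class of $\ggot/\tgot$ is the usual means of
passing to a maximal torus \cite{Martin}; Loizides and Song \cite{LS} use its Bott
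class in index theory. The second torus action is modelled on the Thimm action
\cite{GS83}, and interpolations between two Kirwan vector fields occur in
\cite{Ma-Zhang,Hochs-Song}. What we believe to be new is the argument for
Theorem \ref{theo:B}, and the resulting reduction of the whole theorem to torus
actions.

\section{Discrete series and their restrictions}

Throughout, $\pi'=\pi^{G'}_{\Ocal'}$ is $G$-admissible. As a $G$-module, $L^2(G')$
is a multiple of $L^2(G)$. So the irreducible summands of $\pi'\vert_G$ lie in the
discrete series, and $G$ has a compact Cartan subgroup.

\subsection{Regular elliptic orbits}

Choose compatible Cartan decompositions $\ggot=\kgot\oplus\pgot$ and
$\ggot'=\kgot'\oplus\pgot'$, and maximal tori $T\subset K$ and $T'\subset K'$. Let
$(-,-)$ be minus the Killing form of $\ggot'$. It defines a norm $|\cdot|$ on
$\kgot'$, and it identifies with its dual each subspace $\agot\subset\ggot'$ stable
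under the Cartan involution. We write $m_\agot$ for the orthogonal projection of
$m\in\ggot'$ on $\agot$. Thus $\Phi(m)=m_\ggot$.

For a torus $H$, let $\wR(H)$ be the group of formal integral combinations
$A=\sum_\nu[A]_\nu\,e^\nu$ of its characters. If $F$ is a complex $H$-module, the
graded character of $\ext\overline{F}$ is
$$
\Delta_F=\prod_{\alpha\ \mathrm{weight\ of}\ F}(1-e^{-\alpha}).
$$

Fix $\Ocal=G\mu\in\widehat{G}_d$, with $\mu\in\tgot$. Let
$\Rgot^+=\Rgot_c^+\cup\Rgot_n^+$ be the compact and non-compact roots that are
positive on $\mu$, with half sums $\rho=\rho_c+\rho_n$, and let $W$ be the Weyl
group of $K$. The tangent space of $\Ocal$ at $\mu$ is the orthogonal complement
$\rgot$ of $\tgot$ in $\ggot$. We write $\rgot=\sgot\oplus\pgot$ with
$\sgot\subset\kgot$. The symplectic form is
$\Omega(X\cdot\mu,X'\cdot\mu)=(\mu,[X,X'])$, where $X\cdot\mu=[X,\mu]$.

We give $\rgot$ the $T$-invariant complex structure compatible with $\Omega$, so
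that $\Omega(v,Jv)>0$ for $v\neq0$. Its weights are $\Rgot_c^+\cup-\Rgot_n^+$, and
their half sum is
$$
\delta=\rho_c-\rho_n .
$$
The admissibility of $\Ocal$ means that $\mu-\rho$, or equivalently $\mu-\delta$,
is a weight of $T$.

We put $M=\Ocal'=G'\lambda$ with $\lambda\in\tgot'$. The same notation, with
primes, is used for $(G',\lambda)$.

\subsection{Restriction to maximal compact subgroups}

Let $\tau$ be the irreducible representation of $K$ with highest weight
$\eta-\rho_c$. Weyl's formula reads
\begin{equation}\label{eq:weyl}
\tau\,\Delta_\sgot=\sum_{w\in W}\epsilon(w)\,e^{w\eta-\rho_c}.
\end{equation}
So for any $K$-module $V$ with finite multiplicities we can define
$V\Delta_\sgot=\sum_\tau[\tau:V]\,\tau\Delta_\sgot$ and
$V\Delta_\rgot=(V\Delta_\sgot)\Delta_\pgot$ in $\wR(T)$. Each coefficient involves
only finitely many $\tau$. Blattner's formula \cite{Hecht-Schmid,DHV} is the
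identity
\begin{equation}\label{eq:blattner}
\pi^G_\Ocal\,\Delta_\sgot=e^{-\rho_c}\sum_{w\in W}\epsilon(w)\;
w\Big(e^{\mu+\rho_n}\prod_{\alpha\in\Rgot_n^+}\sum_{j\geq0}e^{j\alpha}\Big).
\end{equation}

The next statement is a form of the classical device, also used in \cite{P-orbit},
of detecting discrete series by tensoring with the spinors of $\pgot$.

\begin{prop}\label{prop:mult}
The representation $\pi'$ is $K$-admissible, and
$$
[\pi^G_\Ocal:\pi']=[\pi'\Delta_\rgot]_{\mu-\delta}.
$$
\end{prop}

\begin{proof}
If $\tau$ occurs in $\pi^G_\Ocal$, then (\ref{eq:weyl}) and (\ref{eq:blattner})
give $(w\eta,\mu)\geq|\mu|^2$ for some $w$, hence $|\mu|\leq|\eta|$. So each $\tau$
occurs in finitely many discrete series, and $\pi'$ is $K$-admissible.

The function
$e^{-\rho_n}\Delta_\pgot=\prod_{\Rgot_n^+}(e^{-\alpha/2}-e^{\alpha/2})$ is the graded
character of the spinors of $\pgot$, so it is $W$-invariant. Multiplying
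(\ref{eq:blattner}) by $\Delta_\pgot$ therefore gives
$$
\pi^G_\Ocal\,\Delta_\rgot=e^{-\delta}\sum_{w\in W}\epsilon(w)\,e^{w\mu}.
$$
Up to sign, $e^\delta\Delta_\rgot$ does not depend on $\mu$. Hence for any other
orbit $G\mu_1\in\widehat{G}_d$ we have
$\pi^G_{G\mu_1}\Delta_\rgot=\pm e^{-\delta}\sum_w\epsilon(w)e^{w\mu_1}$, in which
$e^{\mu-\delta}$ does not occur. Now sum over the summands of $\pi'\vert_G$.
\end{proof}

\subsection{Admissibility and properness}

For $A\subset\ggot'$, let $\As(A)$ be the set of limits of sequences $t_na_n$ with
$a_n\in A$ and $t_n\downarrow0$. Let $A'\subset\kgot'$ be the union of the
$K'$-orbits of the highest weights of $\pi'\vert_{K'}$. We use two known facts.
\begin{itemize}
\item (Kobayashi \cite[Section 6.3]{K05}, see also \cite{K19}.) If $\pi'$ is
$K$-admissible, no non-zero vector of $\As(A')$ is orthogonal to $\kgot$.
\item (Barbasch and Vogan \cite[Propositions 3.5 and 3.6]{BV}.) The cone $\As(A')$
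is the projection of $\As(M)$ on $\kgot'$.
\end{itemize}

\begin{prop}\label{prop:proper}
The map $m\mapsto m_\kgot$ is proper on $M$. In particular $\Phi$ is proper.
\end{prop}

\begin{proof}
The orbit $M$ is closed. If the map were not proper, normalizing a divergent
sequence would produce a non-zero $\zeta\in\As(M)$ with $\zeta_\kgot=0$. Since
$(m,m)$ is constant on $M$, we have $(\zeta,\zeta)=0$, so $\zeta_{\kgot'}\neq0$.
This contradicts the two facts above.
\end{proof}

\section{\Spinc{} quantization of the reduced spaces}

\subsection{The \spinc{} bundle of the orbit}

The complex structure of $\rgot'$ defines an invariant almost complex structure on
$M$, compatible with $\Omega$. Put
$$
L=G'\times_{T'}\Cbb_{\lambda-\delta'},\qquad \Scal=\ext\T M\otimes L,
$$
where exterior algebras are taken over $\Cbb$ and graded by parity. Then $\Scal$ is
the equivariant \spinc{} bundle with determinant $G'\times_{T'}\Cbb_{2\lambda}$,
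graded by the symplectic orientation. It is the one used in \cite{P-orbit}. The
weights of $T'$ on its fibre at $\lambda$ are
$\lambda+\frac12\sum_{\alpha\in\Rgot'^+}\pm\alpha$.

Suppose that $\beta\in\kgot'$ acts on a real vector space $V$, with eigenvalues
$ia_1,\ldots,ia_n$ on $V\otimes\Cbb$. We put $\|\beta\|_V=\frac14\sum_j|a_j|$. If
$V$ is a complex module for a torus whose Lie algebra contains $\beta$, this is
$\frac12\sum|(\alpha,\beta)|$, summed over the weights of $V$. We write $M^\beta$
for the zero set of $\beta$ on $M$.

\begin{lem}\label{lem:fixed}
Let $\beta\in\kgot'$ and $m\in M^\beta$. Then:
\begin{enumerate}
\item $|(m,\beta)|\leq|\lambda|\,|\beta|$;
\item the largest eigenvalue of $-i\beta$ on $\Scal_m$ is
$(m,\beta)+\|\beta\|_{\ggot'}$;
\item $\T_mM=\T_mM^\beta\oplus[\beta,\ggot']$, and $X\mapsto X\cdot m$ is an
automorphism of $[\beta,\ggot']$.
\end{enumerate}
\end{lem}

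\begin{proof}
After conjugating by $G'$ we have $m=\lambda$ and $\beta\in\tgot'$. The first point
is then the Cauchy--Schwarz inequality in $\tgot'$. The other two are read off from
the weights of $\Scal_\lambda$ and the root decomposition.
\end{proof}

\subsection{The reduced spaces}\label{sec:reduced}

Call $\xi\in\tgot$ \emph{generic} if it is a regular value of $\Phi$ and is
positive on $\Rgot^+$. By Sard's theorem and $G$-invariance, generic points are
dense near $\mu$. For such a point, $P=\Phi^{-1}(\xi)$ is a compact manifold on
which $T$ acts locally freely, and $M_\xi=P/T=\Ocal'\red G\xi$ is a symplectic
orbifold.

Along $P$ we have the usual splitting of the tangent bundle, which comes from the
relation $\Omega(X\cdot m,v)=(d\Phi(v),X)$. The subbundle $\rgot\cdot m$ is mapped
symplectically by $d\Phi$ onto $\T_\xi(G\xi)=\rgot$. Its symplectic orthogonal is
$d\Phi^{-1}(\tgot)$, in which $\tgot\cdot m$ is isotropic with orthogonal $\T P$.
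Choose an invariant isotropic complement of $\T P$ in $d\Phi^{-1}(\tgot)$. This
gives an orthogonal sum of symplectic $T$-bundles
\begin{equation}\label{eq:split}
\T M\vert_P=\Hcal\oplus\tgot_\Cbb\oplus\rgot,\qquad d\Phi(h,a+ib,u)=b+u .
\end{equation}
Here $\Hcal$ is the pull-back of $\T M_\xi$, and $X\cdot m=(0,X,0)$ for
$X\in\tgot$. The complex structures of $\tgot_\Cbb$ and $\rgot$ are compatible with
$\Omega$, and we choose a compatible invariant one on $\Hcal$.

\begin{defi}\label{defi:Q}
For generic $\xi$, let $\QS(M_\xi,\mu)$ be the index of the Dirac operator of
$M_\xi$ for the \spinc{} bundle
$\big(\ext\Hcal\otimes L\vert_P\otimes\Cbb_{\delta-\mu}\big)/T$.
\end{defi}

This bundle is obtained by dividing $\Scal$ by the spinors of the last two summands
of (\ref{eq:split}), then shifting by $-\mu$. It is the bundle of \cite{P-orbit}
and \cite[Section 2.4]{P-JSG}, where the division is done in stages, beginning with
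$\pgot$.

If $\ggot$ contains no non-zero ideal of $\ggot'$, then $\QS(\Ocal'\red\Ocal)$ is
by definition $\QS(M_\xi,\mu)$, for $\xi$ generic and close to $\mu$. In this case
\begin{equation}\label{eq:norm}
\|\cdot\|_{\ggot'/\ggot}\ \mbox{ is a norm on }\tgot,
\end{equation}
because the elements of $\ggot$ that commute with $\ggot^\perp$ form an ideal of
$\ggot'=\ggot\oplus\ggot^\perp$.

In general, let $\ggot_0$ be the largest ideal of $\ggot'$ contained in $\ggot$.
Passing to finite covers, write $G'=G_0\times G'_1$ and $G=G_0\times G_1$, so that
$\Ocal'=\Ocal'_0\times\Ocal'_1$ and $\Ocal=\Ocal_0\times\Ocal_1$. The rule of
\cite{P-JSG} is to shift $\mu$ only along the moment polyhedron, that is, along
$\tgot\cap\ggot_1$.\footnote{If the polyhedron contains a regular element, it spans
all these directions. Indeed, an element $\beta\in\tgot$ orthogonal to it acts
trivially on the symplectic cross-section, whose normal bundle is $\rgot$. Hence
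$\|\beta\|_{\ggot'}=\|\beta\|_\ggot$ and $\beta\in\ggot_0$.} Thus
$\QS(\Ocal'\red\Ocal)$ equals $\QS(\Ocal'_1\red\Ocal_1)$ if $\Ocal_0=\Ocal'_0$, and
is zero otherwise. The multiplicities obey the same rule, since $\pi'$ is an
exterior tensor product. It is therefore enough to prove Theorem \ref{theo:main}
when $\ggot_0=0$.

\section{Localized indices for torus actions}

\subsection{Transversally elliptic symbols}

Let a torus $H$ act isometrically on a manifold $\Xcal$, and identify $\T^*\Xcal$
with $\T\Xcal$. A symbol is an equivariant morphism
$\sigma(x,v):E^+_x\to E^-_x$, where $v\in\T_x\Xcal$ and $E$ is a graded bundle. A
point $(x,v)$ is \emph{characteristic} if $\sigma(x,v)$ is not invertible and $v$
is orthogonal to the orbit of $x$. When the characteristic set is compact, $\sigma$
is transversally elliptic and has an index $\indice_H(\sigma)\in\wR(H)$.

We write $\boxtimes$ for the graded product of symbols and $\clif$ for Clifford
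multiplication, so that $\clif(v)$ on $\ext\T\Xcal$ is the Dolbeault--Dirac symbol.
We need the following rules from \cite[Lecture 2 and Theorems 3.1, 3.5, 3.7,
8.1]{Atiyah}; see also \cite[Sections 3 and 4]{PV}.

\begin{description}
\item[(A1) Homotopy and excision.] The index is constant along a homotopy whose
characteristic sets stay in a compact set. It can be computed on any invariant open
subset of $\Xcal$ that contains the projection of the characteristic set, and it is
additive over disjoint open sets.

\item[(A2) Weights.] If $\beta\in\hgot$ acts trivially on $\Xcal$ and $e^\nu$
occurs in the index, then $(\nu,\beta)$ is an eigenvalue of $-i\beta$ on $E$. If
$H=H_1\times H_2$ and $\sigma$ is already transversally elliptic for $H_1$, then
$[\indice_{H_1}\sigma]_\nu$ is the finite sum
$\sum_{\nu'}[\indice_H\sigma]_{(\nu,\nu')}$.

\item[(A3) Products.] Let $\sigma_1,\sigma_2$ be transversally elliptic symbols on
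$H$-manifolds $\Xcal_1,\Xcal_2$. Assume that $\sigma_2$ is transversally elliptic
for a subtorus $H_0$, possibly trivial, which acts trivially on $\Xcal_1$. Then
$\indice_H(\sigma_1\boxtimes\sigma_2)=\indice_H(\sigma_1)\,\indice_H(\sigma_2)$.
(Atiyah's statement is for $H\times H_0$, with $H_0$ acting on $\Xcal_2$ alone. This
group has the same orbits as $H$, so (A2) applies.)

\item[(A4) Free actions.] If a subtorus $H_0$ acts freely, the $H_0$-invariant part
of the index is the index of the induced symbol on $\Xcal/H_0$. If $H$ acts locally
freely on a compact $\Xcal$, the $H$-invariant part is the index on the orbifold
$\Xcal/H$ \cite{Kawasaki}.

\item[(A5) Linear models.] On a real $H$-module $V$, the Bott symbol
$(x,v)\mapsto\clif(x+iv)$, acting on $\ext V_\Cbb$, has index $1$. On a complex
$H$-module $N$ whose weights are negative on $\beta\in\hgot$, the symbol
$(n,v)\mapsto\clif(v+\beta\cdot n)$, acting on $\ext N$, is transversally elliptic
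for the torus generated by $\beta$ and has index $\Sym(N^*)$.
\end{description}

The signs in (A5) are those of the operators $\partial_x+x$ and
$\partial_{\bar z}+z/2$, whose $L^2$ kernels are spanned by $e^{-x^2/2}$ and by the
$z^je^{-|z|^2/2}$. When $V$ is complex, the Bott symbol is homotopic to
$\clif(v)\boxtimes\clif(\bar x)$ on $\ext V\otimes\ext\overline{V}$, because
$V_\Cbb\simeq V\oplus\overline{V}$ and $GL_2(\Cbb)$ is connected.

\subsection{Localized index: definition}

Suppose that $\Xcal$ carries an equivariant graded \spinc{} bundle $\Scal_\Xcal$.
Let $\psi:\Xcal\to\hgot$ be an invariant map, and $f$ an equivariant section of a
Hermitian bundle $F$. The symbol
$$
\clif\big(v+\psi(x)\cdot x\big)\boxtimes\clif\big(\overline{f(x)}\big)
\qquad\mbox{on }\ \Scal_\Xcal\otimes\ext\overline{F}
$$
is invertible unless $f(x)=0$ and $v=-\psi(x)\cdot x$. As this vector is tangent to
the orbit, the characteristic set is the subset
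$$
Z(\psi,f)=\{x\in\Xcal:\ \psi(x)\cdot x=0,\ f(x)=0\}
$$
of the zero section.

\begin{defi}
When $Z(\psi,f)$ is compact, we denote the index of this symbol by
$\Ical_H(\Xcal,\psi,f)$.
\end{defi}

By (A1), \emph{$\Ical_H(\Xcal,\psi,f)$ does not change when $\psi$, $f$ or the
metric are deformed, provided $Z(\psi,f)$ stays in a compact set.}

\subsection{Localized index: the case of the orbit}

Take $(\Xcal,\Scal_\Xcal)=(M,\Scal)$, a torus $H\subset K'$, and
$\psi(m)=m_\hgot-\xi$ with $\xi\in\hgot$. Let $f$ be an equivariant map from $M$ to
a Hermitian $H$-module, and assume that $Z=Z(\psi,f)$ is compact. For
$\beta\in\hgot$, put $Z_\beta=Z\cap\psi^{-1}(\beta)$. This set is contained in
$M^\beta$.

By Lemma \ref{lem:fixed}, the normal bundle of $M^\beta$ is trivial, with fibre
$N_\beta=[\beta,\ggot']$. Give $N_\beta$ the complex structure whose weights are
negative on $\beta$. Then
$$
\Scal\vert_{M^\beta}=\Scal_\beta\otimes\ext N_\beta
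$$
for a graded \spinc{} bundle $\Scal_\beta$ on $M^\beta$. On $\ext N_\beta$, the
operator $-i\beta$ is zero in degree $0$ and negative in higher degrees. So
$\Scal_\beta$ is the eigenbundle of $-i\beta$ for its largest eigenvalue
$(m,\beta)+\|\beta\|_{\ggot'}$.

\begin{prop}\label{prop:loc}
Only finitely many $Z_\beta$ are non-empty, so that
$\Ical_H(M,\psi,f)=\sum_\beta I_\beta$, where $I_\beta$ is the index on a small
neighbourhood of $Z_\beta$. For $\beta\neq0$ we have
$$
I_\beta=I_\beta^0\cdot\Sym(N_\beta^*),
$$
where $I^0_\beta$ is the contribution of $Z_\beta$ to $\Ical_H(M^\beta,\psi,f)$,
formed with $\Scal_\beta$.
\end{prop}

\begin{proof}
Finitely many subalgebras $\agot\subset\hgot$ occur as stabilizers of points of
$Z$, and finitely many components of each fixed set $M^\agot$ meet $Z$. On such a
component $\psi_\agot$ is constant, since $\psi$ is a moment map. At a point of $Z$
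with stabilizer $\agot$ we have $\psi=\psi_\agot$. Hence $\psi(Z)$ is finite.

Near $Z_\beta$, identify $M$ with $M^\beta\times N_\beta$ by
$(x,n)\mapsto e^n\cdot x$. Deform the metric to a product, and $\Scal$ to the
pull-back of $\Scal_\beta\otimes\ext N_\beta$. Then move the vector field and the
section linearly:
$$
\big(\psi(x,n)\cdot x,\ \psi(x,n)\cdot n\big)\ \rightsquigarrow\
\big(\psi(x,0)\cdot x,\ \beta\cdot n\big),
\qquad f(x,n)\ \rightsquigarrow\ f(x,0).
$$
On a small neighbourhood of $Z_\beta$ the map $\psi$ is close to $\beta$. So for
$n\neq0$, each intermediate vector field has a positive scalar product with the
orbit direction $(0,\beta\cdot n)$, and there is no characteristic point. For $n=0$
the homotopy is constant. The final symbol is a product, and (A3) and (A5) give the
result.
\end{proof}

In these terms, Blattner's formula for $G'$ is a sum over isolated fixed points.

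\begin{prop}\label{prop:blattner}
We have $Z(m_{\tgot'},m_{\sgot'})=W'\lambda$ and
$\Ical_{T'}(M,m_{\tgot'},m_{\sgot'})=\pi'\Delta_{\sgot'}$.
\end{prop}

\begin{proof}
If $m_{\sgot'}=0$ and $m_{\tgot'}\cdot m=0$, then $m_{\pgot'}=m-m_{\tgot'}$
commutes with $m$. The form $(-,-)$ is positive definite on the stabilizer of $m$
and negative definite on $\pgot'$, so $m_{\pgot'}=0$. Hence the zero set is
$M\cap\tgot'=W'\lambda$.

Let $\beta=w\lambda$, and let $d$ be the number of roots in $\Rgot'^+_c$. The point
$w\lambda$ is isolated in $M^\beta$, and the weights of $N_\beta$ are
$-w\Rgot'^+$. The line $\Scal_\beta$ is the top exterior power of the compact root
directions, tensored with $L$. Its graded character is
$(-1)^de^{w(\lambda+\rho')}$. Moreover
$$
\Delta_{\sgot'}=(-1)^d\,\epsilon(w)\,e^{-\rho'_c}\;
w\Big(e^{-\rho'_c}\prod_{\alpha\in\Rgot'^+_c}(1-e^\alpha)\Big).
$$
By Proposition \ref{prop:loc}, $I_\beta$ is the product of these two expressions
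with $\prod_{\alpha\in\Rgot'^+}\sum_{j\geq0}e^{jw\alpha}$. The compact factors
cancel, and what remains is the term of index $w$ in (\ref{eq:blattner}) for
$(G',\lambda)$.
\end{proof}

\section{Quantization of the orbit relative to $G$}

\subsection{Main results}

Let $\xi\in\tgot$, and put $\psi(m)=m_\tgot-\xi$ and $R=|\lambda|+|\xi|$. Where
$\psi(m)\cdot m=0$, Lemma \ref{lem:fixed} gives
$|\psi|^2=(m,\psi)-(\xi,\psi)\leq R|\psi|$. So $Z(\psi,m_\rgot)$ is contained in
\begin{equation}\label{eq:C}
C=\{m\in M:\ m_\sgot=0,\ |\psi(m)|\leq R\},
\end{equation}
which is compact by Proposition \ref{prop:proper}. We can therefore define
$$
I=\Ical_T(M,\psi,m_\rgot)\ \in\ \wR(T).
$$

\begin{theo}\label{theo:A}
Suppose that $\xi$ is generic and that
\begin{equation}\label{eq:window}
(\mu-\xi,\beta)\leq\|\beta\|_{\ggot'/\ggot}\qquad\mbox{for all }\beta\in\tgot .
\end{equation}
Then $[I]_{\mu-\delta}=\QS(M_\xi,\mu)$.
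\end{theo}

\begin{theo}\label{theo:B}
For every $\xi\in\tgot$ we have $I=\pi'\Delta_\rgot$.
\end{theo}

\subsection{Proof of Theorem \ref{theo:A}}

Write $I=\sum_\beta I_\beta$ as in Proposition \ref{prop:loc}, and first let
$\beta\neq0$. Near $Z_\beta$, the operator $-i\beta$ acts on $\Scal_\beta$ by
$(\xi+\beta,\beta)+\|\beta\|_{\ggot'}$. Its eigenvalues on $\ext\overline{\rgot}$
are at least $-(\delta,\beta)-\|\beta\|_\ggot$, and those on $\Sym(N_\beta^*)$ are
non-negative. By (A2), every $e^\nu$ occurring in $I_\beta$ satisfies
$$
(\nu+\delta-\xi,\beta)\ \geq\ |\beta|^2+\|\beta\|_{\ggot'}-\|\beta\|_\ggot
\ >\ \|\beta\|_{\ggot'/\ggot}.
$$
By (\ref{eq:window}), this excludes $\nu=\mu-\delta$.

There remains $Z_0=\Phi^{-1}(\xi)=P$. Invariant compatible almost complex
structures are all homotopic, so we may use the one given by (\ref{eq:split}) along
$P$. Take a tubular neighbourhood adapted to (\ref{eq:split}), with coordinates
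$(z,x,y)\in P\times\tgot\times\rgot$ such that $\Phi=\xi+x+y$. Deform the metric
and $\Scal$ to product form. In these coordinates $\psi=x$ and $m_\rgot=y$. The
symbol at a tangent vector $(h,a+ib,u)$ is
$$
\clif(h)\boxtimes\clif(a+x+ib)\boxtimes\clif(u+[x,y])\boxtimes\clif(\bar y),
$$
where $\clif(h)$ acts on $\ext\Hcal\otimes L$.

Multiply $a$ and $[x,y]$ by a parameter that goes from $1$ to $0$. At a
characteristic point we have $y=0$, and orthogonality to the orbit then means
$a=0$. So the characteristic set remains equal to $P$. We end with the product of
the symbol $\clif(h)$ on $P$ and the Bott symbols of $\tgot$ and $\rgot$. By (A3)
and (A5), $I_0$ is the index of $\clif(h)$ on $P$. By (A4), its coefficient at
$\mu-\delta$ is $\QS(M_\xi,\mu)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo:B}}

{\bf Step 1: product with the flag manifold.} We first shrink the $\pgot$-component
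of $m_\rgot$ to zero. The zero sets stay in the compact set (\ref{eq:C}), so
$I=\Ical_T(M,\psi,m_\sgot)$, with $m_\sgot$ regarded as a map to $\rgot$.

Let $B=K'/T'$, with complex tangent bundle $\T B=K'\times_{T'}\sgot'$. The elliptic
symbol $\clif(u)$ on $\ext\T B\otimes\ext\overline{\T B}$ has index
$\sum_j(-1)^j\chi(B,\Omega^j_B)=|W'|$, a trivial representation. By (A3), its
product with the symbol defining $I$ has index $|W'|\,I$.

This product is pushed by the vector field $(0,\psi(m)\cdot m)$ at
$(q,m)\in B\times M$. For $0\leq t\leq1$, the field
$(t\,\psi(m)\cdot q,\ \psi(m)\cdot m)$ is orthogonal to the $T$-orbit only where it
vanishes. So we can pass to $t=1$, the characteristic sets staying in $B\times C$.

Now identify $B\times M$ with
$$
Y=K'\times_{T'}M,\qquad\mbox{by }\ [k,m]\mapsto(kT',km).
$$
The \spinc{} bundle becomes $\ext\T B\otimes(K'\times_{T'}\Scal)$. The Koszul
complex is that of $F'\oplus\rgot$, where $F'=K'\times_{T'}(M\times\sgot')$ is the
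pull-back of $\T B$. We have shown that
$$
|W'|\,I=\Ical_T\big(Y,\ (km)_\tgot-\xi,\ (0,(km)_\sgot)\big).
$$

\medskip\noindent
{\bf Step 2: a second torus.} Deform the zero section of $F'$ linearly into the
section $f'$ induced by $m\mapsto m_{\sgot'}$. The zero sets stay in $B\times C$.

Where $f'$ vanishes we have $m_{\kgot'}=m_{\tgot'}$, hence
$(km)_\kgot=(k\,m_{\tgot'})_\kgot$. So we may replace $km$ by $k\,m_{\tgot'}$ in
the remaining data, by a linear homotopy which does not change the zero set. With
$$
\psi_1=(k\,m_{\tgot'})_\tgot-\xi,\qquad \psi_2=m_{\tgot'},\qquad
f''=(k\,m_{\tgot'})_\sgot,
$$
we obtain
\begin{equation}\label{eq:step2}
|W'|\,I=\Ical_T\big(Y,\psi_1,(f',f'')\big).
\end{equation}

Let $T\times T'$ act on $Y$ by $(t,t')[k,m]=[tk,t'm]$. We lift the action of $T'$
to $K'\times_{T'}\Scal$ and to $F'$ through its actions on $\Scal$ and on
$M\times\sgot'$. The bundles $\ext\T B$ and $\rgot$ are pulled back from $B$, on
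which $T'$ acts trivially. Then $\psi_1$ and $\psi_2$ are invariant, and $f'$ and
$f''$ are equivariant.

To make the metric invariant too, replace the product connection of $Y\to B$ by the
one induced by $\kgot'=\tgot'\oplus\sgot'$. Connections form an affine space, so
this is a deformation of the metric, and (\ref{eq:step2}) still holds. Put
$$
\widetilde{I}=\Ical_{T\times T'}\big(Y,(\psi_1,0),(f',f'')\big).
$$
By (A2), for every weight $\nu$ of $T$ we have a finite sum
\begin{equation}\label{eq:sum}
|W'|\,[I]_\nu=\sum_{\nu'}\,[\widetilde{I}\,]_{(\nu,\nu')}.
\end{equation}

\medskip\noindent
{\bf Step 3: exchanging the two tori.} Consider the maps
$$
\Psi_s=\big((1-s)\psi_1,\ s\psi_2\big):Y\to\tgot\oplus\tgot',\qquad 0\leq s\leq1 .
$$
We claim that the sets $Z(\Psi_s,(f',f''))$ stay in a compact set. Let $[k,m]$ be a
point of one of them. Since $\Psi_s\cdot[k,m]=0$, the element
$$
\beta=(1-s)\,k^{-1}\psi_1+s\,\psi_2
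$$
lies in $\tgot'$ and fixes $m$. We have
$$
(m,\beta)=(\psi_2,\beta)=(1-s)(\psi_1+\xi,\psi_1)+s|\psi_2|^2 ,
$$
and $(m,\beta)\leq|\lambda|\,|\beta|$ by Lemma \ref{lem:fixed}. Therefore
$$
(1-s)|\psi_1|^2+s|\psi_2|^2\ \leq\ R\,\big((1-s)|\psi_1|+s|\psi_2|\big),
$$
so $|\psi_1|\leq R$ or $|\psi_2|\leq R$. As $\psi_1+\xi$ is a projection of
$k\psi_2$, in both cases $|\psi_1+\xi|\leq R+|\xi|$. Finally $f'=0$ and $f''=0$
give $(km)_\kgot=\psi_1+\xi$. The claim follows from Proposition
\ref{prop:proper}.

So $\widetilde{I}$ can be computed with $\Psi_1=(0,\psi_2)$. By Proposition
\ref{prop:blattner}, the equations $\Psi_1\cdot[k,m]=0$ and $f'=0$ already define
the compact set $K'\times_{T'}W'\lambda$. We may thus shrink $f''$ to zero, which
gives
$$
\widetilde{I}=\Delta_\rgot\cdot\Ical_{T\times T'}\big(Y,(0,\psi_2),f'\big).
$$

\medskip\noindent
{\bf Step 4: integration along the fibre.} The last symbol is induced on
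$Y=(K'\times M)/T'$ by the product of two symbols: the Dolbeault--Dirac symbol of
$B$, lifted to $K'$, and the symbol of Proposition \ref{prop:blattner} on $M$. Let
$\chi_{\nu'}$ be the Riemann--Roch character of $K'\times_{T'}\Cbb_{\nu'}\to B$,
restricted to $T$.

By (A4), the first symbol has index $\sum_{\nu'}\chi_{\nu'}\otimes e^{-\nu'}$ for
the action $k\mapsto tkt'^{-1}$ of $T\times T'$. The second has index
$\pi'\Delta_{\sgot'}$. Apply (A3) to the action of $T\times T'\times T'$ on
$K'\times M$, and (A4) to the diagonal copy of $T'$. We get
$$
\widetilde{I}=\sum_{\nu'}\,[\pi'\Delta_{\sgot'}]_{\nu'}\
(\chi_{\nu'}\Delta_\rgot)\otimes e^{\nu'} .
$$

By (\ref{eq:weyl}), the weights of $\pi'\Delta_{\sgot'}$ are the
$\nu'=w\eta-\rho'_c$, where $w\in W'$ and $\eta-\rho'_c$ is the highest weight of a
$K'$-type $\tau'$. The coefficient of such a weight is $\epsilon(w)[\tau':\pi']$,
and $\chi_{\nu'}=\epsilon(w)\,\tau'\vert_T$ by the Borel--Weil--Bott theorem. Each
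$\tau'$ thus contributes $|W'|$ equal terms to (\ref{eq:sum}), and
$$
I=\sum_{\tau'}[\tau':\pi']\ \tau'\vert_T\,\Delta_\rgot=\pi'\Delta_\rgot .
$$
In the last equality the terms are regrouped by $K$-types. This is allowed because
$\pi'$ is $K$-admissible, so that each coefficient is a finite sum. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo:main}}

We know that $\pi'\vert_G$ is a Hilbert sum of discrete series, and by Section
\ref{sec:reduced} we may assume that $\ggot$ contains no non-zero ideal of
$\ggot'$. Let $\Ocal=G\mu\in\widehat{G}_d$. By (\ref{eq:norm}), condition
(\ref{eq:window}) holds for all $\xi$ in a neighbourhood of $\mu$. For every generic
$\xi$ in this neighbourhood, Proposition \ref{prop:mult} and Theorems \ref{theo:B}
and \ref{theo:A} give
$$
[\pi^G_\Ocal:\pi']=[\pi'\Delta_\rgot]_{\mu-\delta}=[I]_{\mu-\delta}
=\QS(M_\xi,\mu).
$$
The left-hand side does not involve $\xi$. Hence $\QS(\Ocal'\red\Ocal)$ is well
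defined, and it equals the multiplicity of $\pi^G_\Ocal$ in $\pi'$. \hfill$\Box$

\end{document}
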